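\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathbb J}
\newcommand{\M}{\mathsf M}
\newcommand{\bJ}{\bar J}
\newcommand{\ee}{\mathrm e}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\w}{\mathbf w}
\newcommand{\Autc}{\mathrm{Aut}_{\mathrm c}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A resolvent proof of the full Ward-Takahashi identity\\ for colored tensor models}
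\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colored tensor models with a symmetry-breaking kinetic term obey a full
Ward-Takahashi identity, due to P\'erez-S\'anchez, whose diagonal term is a sum
over boundary graphs. We give a short proof for every rank and every invariant
interaction. Pairing the fields along the edges of one color writes the
partition function as an average of Gaussians. For a Gaussian the statement is
the resolvent identity, and the sum over boundary graphs is the trace of the
averaged resolvent. One computation gives both the diagonal and the
off-diagonal part, including the value of the quotient $0/0$ that the identity
contains on the diagonal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{colored tensor model} is a field theory for a complex tensor with $D$
indices, whose Feynman graphs encode $D$-dimensional triangulations. Its
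interaction is invariant under one unitary group for each index position, or
\textit{color}. A kinetic term $E$ such as the Laplacian breaks this symmetry,
and the \textit{Ward-Takahashi identity} (WTI) records the breaking.

For matrix models such an identity was derived by Disertori, Gur\u{a}u, Magnen
and Rivasseau \cite{DGMR}, and for tensor models by Ousmane Samary \cite{OS}.
It gives a second derivative of the partition function $Z$ multiplied by a
difference $E(m,n)$ of kinetic energies, so it says nothing about that
derivative when $m=n$. Grosse and Wulkenhaar found the missing diagonal term for
matrices \cite[Thm.~2.3]{GW}. P\'erez-S\'anchez \cite[Thm.~2]{PS} found it for
tensors. His \textit{full} WTI reads
\begin{equation}\label{eq:WTI}
\sum_{\p}\frac{\partial^2Z}{\partial J_{m\p}\,\partial\bJ_{n\p}}
-\delta_{mn}\,Y^{(a)}_m\,Z
=\frac1{E(m,n)}\sum_{\p}\Big(\bJ_{m\p}\frac{\partial}{\partial\bJ_{n\p}}
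-J_{n\p}\frac{\partial}{\partial J_{m\p}}\Big)Z\,.
\end{equation}
Here $m,n$ are indices of a fixed color $a$, the multi-index $\p$ collects the
other colors, and $Y^{(a)}_m$ is an explicit sum over boundary graphs. The
Schwinger-Dyson towers of \cite{PPW,PScalc} rest on this formula.

The proofs of full WTIs known to us follow one plan
\cite{GW,GWreview,PS,PSreview}. The case $m\neq n$ comes from an infinitesimal
unitary change of variables. Separately, the expansion of $\log Z$ in
boundaries is differentiated twice, and the terms proportional to $\delta_{mn}$
are sorted out and reindexed. Finally, the remaining terms must be matched with
the right side at $m=n$. In \cite[Thm.~2]{GWreview} this is done by an appeal to
continuity, and in \cite{PS} it is left implicit.

\medskip\noindent\textbf{The strategy.}
We replace these three steps by the \textit{resolvent identity}
\begin{equation}\label{eq:res}
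R(s)R(t)=\frac{R(t)-R(s)}{s-t}\,,\qquad R(s)^2=-R'(s)\,,
\end{equation}
valid for $R(s)=(s+L)^{-1}$ and any matrix $L$. Two observations make this
possible.
\begin{itemize}
\item Every invariant interaction is a function of the matrix
$Q_{\q\p}=\sum_m\bar\phi_{m\q}\phi_{m\p}$. Hence $Z$ is an average of Gaussians
in which the slices $\phi_m$ decouple. Their covariances are the values of a
single resolvent at different points.
\item The average of that resolvent is the sum of Feynman graphs with one marked
strand of color $a$. Its trace is $Y^{(a)}_m$, and its difference quotient gives
the right side of \eqref{eq:WTI}.
\end{itemize}
The tools are known. The average is an intermediate field
(Hubbard-Stratonovich) representation. Gur\u{a}u \cite{Gurau} used one, with
resolvents, for quartic tensor models. Bonzom, Lionni and Rivasseau \cite{BLR}
extended the method to arbitrary interactions by pairing their vertices.
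Obtaining a Ward identity by averaging \eqref{eq:res} is classical for
disordered systems (cf.\ \cite[Sec.~II]{Tan}), and is a resummed form of the
telescoping argument along an electron line in QED. Our contribution is to pair
along the color $a$ itself, and to recognize $Y^{(a)}_m$ as the resulting trace.

\medskip\noindent\textbf{The results.}
Theorem~\ref{thm:main} is the identity \eqref{eq:WTI} with the $Y$-term of
\cite{PS}, for any rank and any interaction.
\begin{itemize}
\item The proof uses Wick's theorem, one Gaussian integral and \eqref{eq:res}.
It needs no variation of the measure, no second derivative of the graph
expansion and no graph calculus. Disconnected boundaries need no separate
treatment.
\item It covers every pair with $E(m,n)=0$. Besides $m=n$, this includes $m=-n$
for the Laplacian on a torus.
\end{itemize}
Sections~\ref{sec:models} and~\ref{sec:free} set up the objects in the
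statement. Section~\ref{sec:WTI} contains the whole proof.
Appendix~\ref{app:conv}, which the theorem does not use, carries the argument
over from formal to convergent integrals.

\section{Colored tensor models}\label{sec:models}

Fix $D\geq2$ and a finite index set $I$. This is the cutoff lattice that
\cite{PS} denotes symbolically by $\mathbb Z$. The fields $\phi_\x,\bar\phi_\x$
and the sources $J_\x,\bJ_\x$ are labeled by \textit{momenta}
$\x=(x_1,\dots,x_D)\in I^D$.

\begin{definition}
A \textit{$D$-colored graph} $\B$ is a finite bipartite multigraph, possibly
disconnected, with white and black vertices, in which each vertex meets exactly
one edge of each color $1,\dots,D$. Its automorphisms preserving the colors of
vertices and edges form the group $\Autc(\B)$.

Number the white vertices $1,\dots,k$ and give them momenta $\x^1,\dots,\x^k$.
The edge $e^r_c$ of color $c$ at the white vertex $r$ carries the index $x^r_c$.
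Each black vertex reads a momentum off its $D$ edges. Calling these momenta
$\w^1,\dots,\w^k$, we put
\[
\J(\B)=\prod_{r=1}^kJ_{\x^r}\bJ_{\w^r}\,,\qquad
G\star\J(\B)=\sum_{\x^1,\dots,\x^k}G(\x^1,\dots,\x^k)\,\J(\B)\,,
\]
with $\J(\emptyset)=1$. The invariant $\Tr_\B(\phi,\bar\phi)$ is $1\star\J(\B)$
with the fields in place of the sources.
\end{definition}

\begin{definition}
A \textit{colored tensor model} consists of nonzero real kinetic energies $E_\x$
and a finite sum $V=\sum_\B\lambda_\B\Tr_\B(\phi,\bar\phi)$ of
\textit{interaction vertices}. Let $\langle\,\cdot\,\rangle$ be the complex
Gaussian expectation, given by Wick's rule with propagator
$\langle\phi_\x\bar\phi_\y\rangle=\delta_{\x\y}/E_\x$. The partition function
and the free energy are
\[
Z=\frac{\langle\ee^{-V+F}\rangle}{\langle\ee^{-V}\rangle}\,,\qquad W=\log Z\,,
\qquad\text{where }F=\sum_\x(\bJ_\x\phi_\x+\bar\phi_\x J_\x)\,.
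\]
\end{definition}

Powers of $|I|$ are absorbed into $E$ and the couplings. For arbitrary $V$ the
integral need not converge, so $Z$ and $W$ are formal power series in the
couplings and the sources.

\section{Boundary graphs and the free energy}\label{sec:free}

A \textit{Feynman graph} is a Wick contraction of a term of $\ee^{-V+F}$. For
each color $c$, its propagators and the color-$c$ edges of its interaction
vertices form loops and paths, along which the index of color $c$ is constant.
Each path joins a source $\bJ$ to a source $J$, and we call it a
\textit{$c$-strand}. The \textit{boundary} of the Feynman graph is the
$D$-colored graph whose white vertices are the $J$'s, whose black vertices are
the $\bJ$'s, and whose edges are the strands.

The \textit{correlation function} $G_\B(\x^1,\dots,\x^k)$ is the sum of the
amplitudes of the connected Feynman graphs whose sources are labeled by the
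vertices of $\B$ and whose boundary is $\B$. For a graph with $\nu$ numbered
interaction vertices, the amplitude is $1/\nu!$ times the product of the factors
$-\lambda$ and of all propagators, summed over the indices of the loops. The
strands carry the indices of the corresponding edges of $\B$.

The free energy is the sum of the connected graphs with sources, where $k$
labeled sources of each kind come with a factor $1/k!^2$. An isomorphism class
$\B$ contains $k!^2/|\Autc(\B)|$ labeled graphs. Therefore
\begin{equation}\label{eq:W}
W=\sum_\B\frac1{|\Autc(\B)|}\,G_\B\star\J(\B)\,,
\end{equation}
which is the expansion used in \cite{PS}. Here and below, $\B$ runs over the
isomorphism classes of nonempty $D$-colored graphs, and $2k$ is its number of
vertices. Only boundaries of the model contribute, since $G_\B=0$ otherwise.

\begin{remark}
We do not need to know which graphs are boundaries. For the quartic melonic
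model all are \cite[Thm.~1]{PS}; the connected case is already in \cite{BLR}.
This too has a short proof. The quartic melonic vertex of color $c$, inserted
across two of $k$ parallel propagator lines, exchanges their $c$-strands and
lets the other strands pass. A colored graph is a $D$-tuple of permutations, and
each is a product of such transpositions. Inserting one vertex twice in
succession across each pair of neighboring lines makes the Feynman graph
connected and keeps its boundary.
\end{remark}

\section{The full Ward-Takahashi identity}\label{sec:WTI}

Fix a color $a$ and write a momentum as $\x=(m,\p)$, where $m=x_a$ and
$\p\in I^{D-1}$. The hypothesis of the theorem is that
\begin{equation}\label{eq:hyp}
E(m,n):=E_{m\p}-E_{n\p}\quad\text{does not depend on }\p\,.
\end{equation}
Choose $m_0\in I$ and put $\eps_m=E(m,m_0)$ and $K_\p=E_{m_0\p}$. Then
\[
E_{m\p}=\eps_m+K_\p\,,\qquad E(m,n)=\eps_m-\eps_n\,.
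\]
All matrices below are indexed by $I^{D-1}$. We regard $K$ as a diagonal matrix,
$J_m=(J_{m\p})_\p$ as a column and $\bJ_m=(\bJ_{m\p})_\p$ as a row.

\subsection{The $Y$-term as a trace}

Give the number $r$ to the black end of the edge $e^r_a$ of $\B$. Then
$w^r_c=x_c^{\sigma_c(r)}$ for permutations $\sigma_c$ of $\{1,\dots,k\}$, with
$\sigma_a=\mathrm{id}$. We write $\x^r=(m_r,\p^r)$ and $\w^r=(m_r,\q^r)$.

\begin{definition}[\cite{PS}]\label{def:Y}
The graph $\B\ominus e^r_a$ arises from $\B$ by deleting both ends of $e^r_a$
and all edges between them, and then joining the two loose edges of each
remaining color. The function $\Delta_{m,r}G_\B$ of the momenta $\x^i$,
$i\neq r$, arises from $G_\B$ as follows. Set $x^r_a=m$. For each $c\neq a$, sum
over $x^r_c$ if $\sigma_c(r)=r$, and set $x^r_c=x_c^{\sigma_c(r)}$ otherwise.
The \textit{$Y$-term} is
\begin{equation}\label{eq:Y}
Y^{(a)}_m=\sum_\B\frac1{|\Autc(\B)|}\sum_{r=1}^k
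(\Delta_{m,r}G_\B)\star\J(\B\ominus e^r_a)\,.
\end{equation}
\end{definition}

The function $G_\B$ depends on $m_r$ only through the propagators
$(\eps_{m_r}+K_\p)^{-1}$ on the $r$-th $a$-strand. Let $G_{\B,r}(s)$ be the
result of replacing $\eps_{m_r}$ by a variable $s$ in these propagators, and in
no others. We define the \textit{strand matrix} $\Gamma(s)$ by marking one
$a$-strand in \eqref{eq:W}, giving it the energy $s$, and omitting its two
sources:
\begin{equation}\label{eq:Gamma}
\Gamma(s)_{\q\p}=\sum_\B\frac1{|\Autc(\B)|}\sum_{r=1}^k\;
\sum_{\p^r,\,(\x^i)_{i\neq r}}
\delta_{\q\q^r}\,\delta_{\p\p^r}\,G_{\B,r}(s)\prod_{i\neq r}J_{\x^i}\bJ_{\w^i}\,.
\end{equation}
Each coefficient of this series is a rational function of $s$, regular at every
$\eps_m$.

\begin{lemma}\label{lem:trace}
One has
\[
\frac{\partial W}{\partial\bJ_{n\p}}=\big(\Gamma(\eps_n)J_n\big)_\p\,,\qquad
\frac{\partial W}{\partial J_{m\p}}=\big(\bJ_m\Gamma(\eps_m)\big)_\p\,,\qquad
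Y^{(a)}_m=\Tr\Gamma(\eps_m)\,.
\]
\end{lemma}

\begin{proof}
The first two formulas are the product rule applied to \eqref{eq:W}. For the
third, putting $s=\eps_m$ in \eqref{eq:Gamma} sets $x^r_a=m$, and the trace
imposes $x^r_c=x_c^{\sigma_c(r)}$ for every $c\neq a$. If $\sigma_c(r)=r$, this
condition is empty, and $x^r_c$ is summed and occurs in no remaining source.
Otherwise the condition fixes $x^r_c$, and the black vertex $\sigma_c^{-1}(r)$
now takes its $c$-index from the white vertex $\sigma_c(r)$. These are the rules
of Definition~\ref{def:Y}.
\end{proof}

By the first two formulas, the right side of \eqref{eq:WTI} is
\begin{equation}\label{eq:RHS}
Z\,\bJ_m\,\frac{\Gamma(\eps_n)-\Gamma(\eps_m)}{\eps_m-\eps_n}\,J_n\,.
\end{equation}
When $\eps_m=\eps_n$, both numerator and denominator vanish. As in the matrix
case \cite{GWreview}, we then read the quotient as its limit in the external
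energy, namely $-Z\,\bJ_m\Gamma'(\eps_m)J_n$.

\subsection{Derivation from the resolvent identity}

Let $A$ be a matrix of indeterminates. With $C(s)=(s+K)^{-1}$, put
\[
R(s)=(s+K-A)^{-1}=\sum_{\ell\geq0}C(s)\big(AC(s)\big)^\ell\,,\qquad
Z_A=\exp\sum_m\bJ_mR(\eps_m)J_m\,.
\]

\begin{lemma}\label{lem:mean}
There is a linear functional $\M$ on power series in $A$, independent of $s$ and
of the sources, such that
\begin{equation}\label{eq:mean}
Z=\M[Z_A]\,,\qquad Z\,\Gamma(s)=\M[R(s)Z_A]\,.
\end{equation}
\end{lemma}

\begin{proof}
The color-$a$ edges of an interaction vertex pair each $\bar\phi$ with a $\phi$.
Summing the index of such an edge gives an entry of
$Q_{\q\p}=\sum_m\bar\phi_{m\q}\phi_{m\p}$. Thus $\ee^{-V}=f(Q)$, where at each
order in the couplings $f$ is a polynomial, with one factor $Q_{\q\p}$ for each
color-$a$ edge.

Write $A\cdot Q=\sum_{\q,\p}A_{\q\p}Q_{\q\p}=\sum_m\bar\phi_mA\phi_m$. Gaussian
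integration gives
\begin{equation}\label{eq:gauss}
\langle\ee^{A\cdot Q+F}\rangle=d(A)\,Z_A\,,\qquad
d(A)=\prod_m\det\big(1-C(\eps_m)A\big)^{-1}.
\end{equation}
Define
\[
\M[g]=\langle\ee^{-V}\rangle^{-1}\,f(\partial_A)\big[d(A)g(A)\big]\Big|_{A=0}\,.
\]
At each order in the couplings this involves finitely many derivatives. Treating
the entries of $Q$ as independent variables, we have
$f(Q)=f(\partial_A)\,\ee^{A\cdot Q}|_{A=0}$, and $\partial/\partial Q_{\q\p}$
acts on this exponential as multiplication by $A_{\q\p}$. So \eqref{eq:gauss}
gives, for every power series $P$,
\begin{equation}\label{eq:P}
\langle\ee^{-V}\rangle^{-1}\big\langle\ee^F\,P(\partial_Q)f(Q)\big\rangle
=\M[P(A)Z_A]\,.
\end{equation}
The case $P=1$ is the first claim.

For the second, recall that $\Gamma(s)_{\q\p}$ sums the connected Feynman graphs
with one marked $a$-strand, of energy $s$, with ends $\q,\p$ and without its two
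sources. Multiplying by $\langle\ee^{-V+F}\rangle=\langle\ee^{-V}\rangle Z$ adds
arbitrary further components, and so drops the condition of connectedness. From
its $\bJ$-end to its $J$-end, the marked strand passes through $\ell\geq0$
factors
\[
Q_{\p_0\p_1},\;Q_{\p_1\p_2},\;\dots,\;Q_{\p_{\ell-1}\p_\ell}
\qquad(\p_0=\q,\ \p_\ell=\p)
\]
of $f$, and its propagators contribute $\prod_{j=0}^\ell(s+K_{\p_j})^{-1}$.
Choosing and removing such an ordered list of factors, in all possible ways, is
differentiating $f$ with respect to them. Choosing and removing the two source
terms leaves $\ee^F$ unchanged. The remaining fields are contracted freely.
Hence $Z\,\Gamma(s)_{\q\p}$ is the left side of \eqref{eq:P} for
\[
P(A)=\sum_{\ell\geq0}\big[C(s)\big(AC(s)\big)^\ell\big]_{\q\p}=R(s)_{\q\p}\,.
\qedhere
\]
\end{proof}

\begin{theorem}[Full Ward-Takahashi identity]\label{thm:main}
Take a colored tensor model of any rank and with any interaction, and a color
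$a$ for which \eqref{eq:hyp} holds. Then \eqref{eq:WTI} holds for all
$m,n\in I$, with $Y^{(a)}_m$ given by \eqref{eq:Y}. When $E(m,n)=0$, the right
side is the limit of \eqref{eq:RHS}.
\end{theorem}

\begin{proof}
Differentiating the Gaussian $Z_A$ twice and using \eqref{eq:res}, we get
\begin{align*}
\sum_\p\frac{\partial^2Z_A}{\partial J_{m\p}\,\partial\bJ_{n\p}}
&=\Big(\delta_{mn}\Tr R(\eps_m)+\bJ_mR(\eps_m)R(\eps_n)J_n\Big)Z_A\\
&=\Big(\delta_{mn}\Tr R(\eps_m)
+\bJ_m\,\frac{R(\eps_n)-R(\eps_m)}{\eps_m-\eps_n}\,J_n\Big)Z_A\,,
\end{align*}
where the quotient is $-R'(\eps_m)$ if $\eps_m=\eps_n$. Now apply $\M$. It acts
only on $A$, so it commutes with derivatives in $s$ and in the sources.
Lemma~\ref{lem:mean} gives
\[
\sum_\p\frac{\partial^2Z}{\partial J_{m\p}\,\partial\bJ_{n\p}}
=\Big(\delta_{mn}\Tr\Gamma(\eps_m)
+\bJ_m\,\frac{\Gamma(\eps_n)-\Gamma(\eps_m)}{\eps_m-\eps_n}\,J_n\Big)Z\,,
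\]
where the quotient is $-\Gamma'(\eps_m)$ if $\eps_m=\eps_n$. By
Lemma~\ref{lem:trace} and \eqref{eq:RHS}, this is \eqref{eq:WTI}.
\end{proof}

\begin{example}
We check the diagonal case to first order in $\lambda$. Take $|I|=1$, $K=0$ and
$V=\lambda(\bar\phi\phi)^2$, and put $u=\bJ J$. The Feynman rules give
\[
W=\Big(\frac1E-\frac{4\lambda}{E^3}\Big)u-\frac{\lambda}{E^4}\,u^2\,,\qquad
\Gamma(s)\big|_{u=0}=\frac1s-\frac{2\lambda}{s^2E}-\frac{2\lambda}{s^3}\,.
\]
Here $Y=W'(u)$, so the left side of \eqref{eq:WTI} is $uZ\,(W''+W'^2)$. Its
coefficient of $u$ is $E^{-2}-10\lambda E^{-4}$, which is indeed
$-\Gamma'(E)|_{u=0}$.
\end{example}

\section{Conclusions}

The two terms of the full WTI are the trace and the difference quotient of one
matrix, the averaged resolvent $\Gamma(s)$. Each hypothesis has one role in the
proof. Invariance of the interaction in the color $a$ makes it a function of
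$Q$. Condition \eqref{eq:hyp} makes $\eps_m$ a spectral parameter. The identity
holds at every finite cutoff; we have not addressed the removal of the cutoff or
renormalization.

\appendix
\section{Convergent integrals}\label{app:conv}

When the path integral converges, the same proof gives an identity between
analytic functions of the sources. One point needs care. The function $W$
determines $G_\B$ only at momenta that are distinct in each color, and it does
not prescribe an interpolation in the external energy. Above, the Feynman rules
supplied both. Here they are part of the construction, and may depend on $a$.

\begin{proposition}
Assume \eqref{eq:hyp} and $E_\x>0$ for all $\x$. Give the couplings numerical
values such that $\re V$ is bounded below and $\langle\ee^{-V}\rangle\neq0$.
Then, for small sources, $W$ has an expansion \eqref{eq:W} over all colored
graphs, with $G_\B$ holomorphic in the external energies $\eps_{m_r}$, for which
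the conclusion of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
It suffices to construct $\M$ and $G_\B$ satisfying \eqref{eq:W} and
\eqref{eq:mean}. We obtain $\M$ by a Fourier transform, as in Guhr's generalized
Hubbard-Stratonovich transformation \cite{Guhr}.

Write $V=v(Q)$ as in Lemma~\ref{lem:mean}. Let $\re V\geq b$ and
$0<\eta<\min E$. Take a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$
and to $1$ on $[0,\infty)$. On Hermitian matrices put
\[
h(Q)=\chi\big(\re v(Q)-b\big)\;\chi\Big(1+\Tr Q-\sqrt{1+\Tr Q^2}\Big)\;
\ee^{-v(Q)-\eta\Tr Q}\,.
\]
On the support of $h$ we have $\re v\geq b-1$ and $\Tr Q\geq\sqrt{\Tr Q^2}-2$,
so $h$ is a Schwartz function. If $Q$ comes from a field $\phi$, it is positive
semidefinite and both cutoffs equal $1$. Fourier inversion on Hermitian matrices
$H$ therefore gives
\[
\ee^{-V}=\int\hat h(H)\,\ee^{A\cdot Q}\,\mathrm dH\,,\qquad A=\eta+\mathrm iH\,.
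\]
Put $\M[g]=\langle\ee^{-V}\rangle^{-1}\int\hat h(H)\,d(A)\,g(A)\,\mathrm dH$.
Since $\eta<\min E$, Fubini's theorem and \eqref{eq:gauss} give $Z=\M[Z_A]$, and
in particular $\M[1]=1$. On the half-plane $\re s>\eta-\min K$, which contains
every $\eps_m$, we have
\[
\|R(s)\|\leq(\re s+\min K-\eta)^{-1}
\]
uniformly in $H$. Thus $d(A)=\prod_m\det\big((\eps_m+K)R(\eps_m)\big)$ is
bounded, $\M$ is a finite complex measure, and we may differentiate under it.
Let $\kappa$ denote its joint cumulants and put
$X=\sum_m\bJ_mR(\eps_m)J_m$. For small sources,
\begin{equation}\label{eq:cum}
W=\sum_{k\geq1}\frac{\kappa(X,\dots,X)}{k!}\,,\qquad
\frac{\M[R(s)Z_A]}{Z}=\sum_{k\geq1}\frac{\kappa(R(s),X,\dots,X)}{(k-1)!}\,,
\end{equation}
where each cumulant has $k$ arguments.

Conjugate by a diagonal matrix with entries $\prod_{c\neq a}u_c(p_c)$, where
$u_c:I\to\mathrm U(1)$. This preserves $h$, $d$ and $K$. Hence $\M$ is
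invariant, while $R(s)$ transforms like $A$. It follows that
\[
\kappa\big(R(s_1)_{\q^1\p^1},\dots,R(s_k)_{\q^k\p^k}\big)
\]
vanishes unless $q^r_c=p_c^{\sigma_c(r)}$ for some tuple of permutations
$(\sigma_c)_{c\neq a}$. For the graph $\B$ of such a tuple, define $G_\B$ as
this cumulant at $s_r=\eps_{m_r}$, divided by the number of tuples that give the
same $\q^1,\dots,\q^k$. Define $G_{\B,r}(s)$ likewise, with $s_r=s$. Each
isomorphism class $\B$ arises from $k!/|\Autc(\B)|$ tuples. So the two series in
\eqref{eq:cum} are \eqref{eq:W} and \eqref{eq:Gamma}, which proves
\eqref{eq:mean}.
\end{proof}

\end{document}
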